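# Approximate controllability of three-dimensional Bose-Einstein condensates in a purely harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical optimal control can transfer a three-dimensional Bose-Einstein condensate to selected target states with high fidelity. It does not show which targets are accessible, or with how many control parameters. Here we answer these questions for the repulsive Gross-Pitaevskii equation in a harmonic trap, at fixed interaction strength and with no upper bound on the trap frequencies. We prove that modulating the frequencies alone steers the ground state arbitrarily close to every state that shares the mirror symmetries of the trap. With three frequencies this is possible in any positive time. Given enough time, two frequencies suffice, and so does one if the other two have an irrational ratio. Ring-shaped and split condensates can therefore be prepared without an anharmonic potential. The result is false without interactions.

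## I. Introduction

Many applications of Bose-Einstein condensates (BECs) require that a trapped ground state be converted into a prescribed wave function. Optimal control theory treats this task as a minimization problem for the Gross-Pitaevskii equation (GPE) [1]. Mennemann, Matthes, Weishäupl and Langen [2] carried out the minimization in three dimensions (3D). They reoriented an elongated condensate, loaded a ring trap and split a condensate in two, lowering the cost functional or the infidelity by three to four orders of magnitude. Their best protocols used two control parameters, and in the splitting example the results deteriorated below the period of a collective mode. Simulations cannot decide whether such limits are intrinsic.

The simplest control parameters are the frequencies of a harmonic trap. They underlie shortcuts to adiabaticity based on scaling solutions [3,4]. In 3D and at fixed scattering length, these shortcuts rely on the Thomas-Fermi approximation or on a variational ansatz [5], and they only rescale a given profile. Proposals and experiments that aim at other profiles use anharmonic potentials [6] or a modulated scattering length [7].

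The mathematical results point the same way. The linear Schrödinger equation is not approximately controllable by a harmonic trap [8,9], and neither is the logarithmic one [10]. For the cubic equation, local controllability holds in a one-dimensional box of variable length [11]. Global results were obtained recently on tori, by Nersesyan [12] and by Buffe, Duca and Robert [13], building on Ref. [14]. They hold in Sobolev norms for large classes of initial states. They need several sinusoidal control potentials, which would already control the linear equation.

In the following we show that a harmonic trap is enough for the GPE on $\mathbb R^3$. Starting from the ground state, mirror symmetry is the only obstruction to reaching a target with arbitrarily small infidelity. To our knowledge, this is the first global controllability result for the GPE with purely harmonic controls, and the first with a single control parameter. The interaction is the resource that makes it possible, much as one nonlinear gate completes the Gaussian operations in continuous-variable quantum computing [15]. All results are analytical.

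## II. The control problem

### A. Gross-Pitaevskii equation

In dimensionless units the condensate obeys

$$
i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12\sum_{j=1}^3\omega_j(t)^2x_j^2\,\psi+g|\psi|^2\psi, \tag{1}
$$

with fixed $g>0$ and $\|\psi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. We call a function *even* if it is even in each coordinate separately. Equation (1) preserves this property.

The proof also uses dimensions $d=1,2$. For $d\le3$ let

$$
H_j=\tfrac12(-\partial_j^2+x_j^2),\qquad H=\sum_jH_j,\qquad \|w\|_\Sigma=\|H^{1/2}w\|.
$$

Let $X$ be the space of even functions with $\|w\|_X=\|Hw\|<\infty$. Equivalently, $w$ has two square-integrable derivatives and $|x|^2w\in L^2$. By Sobolev embedding, $X$ is an algebra.

We use two standard facts about a static harmonic trap with $g\ge0$ and $d\le3$. Solutions with data in $X$ exist in $X$ for all times and conserve norm and energy [16]. The ground state is unique up to a phase and can be chosen positive [17]. It is therefore even, and it lies in $X$ by the stationary equation.

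### B. Optimal control problem

The initial state $\psi_0$ is the ground state for frequencies $\omega_j^i>0$. We consider three settings:

* **(S3)** All three frequencies are controlled.
* **(S2)** $\omega_1$ and $\omega_2$ are controlled, and $\omega_3$ is constant.
* **(S1)** Only $\omega_1$ is controlled. The other two are constant, and $\omega_2/\omega_3$ is irrational.

A control is *admissible* if it is smooth and strictly positive on $[0,T]$ and takes prescribed values $\omega^i$ and $\omega^f$ at the two ends. In particular, the trap is never inverted. As in Ref. [2], the distance from a target $\psi_d$ is measured by the infidelity

$$
\mathcal I(\psi)=1-|\langle\psi_d,\psi\rangle|^2 .
$$

**Theorem 1.** *Assume (S1), (S2) or (S3). Let $\psi_d\in L^2(\mathbb R^3)$ be even and normalized, and let $\varepsilon>0$. There is $T_0\ge0$ such that, for every $T>T_0$, some admissible control gives $\mathcal I(\psi(T))<\varepsilon$. In setting (S3) one can take $T_0=0$.*

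For harmonic ground states we can also suppress the oscillations that follow the transfer.

**Theorem 2.** *If $\psi_d$ is the ground state for the frequencies $\omega^f$, the control in Theorem 1 can be chosen so that the final energy exceeds the ground state energy by less than $\varepsilon$. When the trap is then held fixed, $\mathcal I(\psi(t))<\varepsilon$ for all $t\ge T$.*

Theorem 1 determines the optimal value of the cost functional

$$
J_\gamma=\tfrac12\,\mathcal I(\psi(T))+\frac\gamma2\int_0^T|\dot\omega|^2\,dt
$$

in the limit of weak regularization. Let $P$ project onto even functions. Since $\psi(T)$ is even, $|\langle\psi_d,\psi(T)\rangle|\le\|P\psi_d\|$. If $P\psi_d\neq0$, we apply the theorem to $P\psi_d/\|P\psi_d\|$. In setting (S3), for every normalized target and every $T>0$, this gives

$$
\lim_{\gamma\to0}\,\inf_\omega J_\gamma=\tfrac12\left(1-\|P\psi_d\|^2\right). \tag{2}
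$$

The assumption $g\neq0$ is necessary, since for $g=0$ the state remains Gaussian. Some condition on $\omega_2/\omega_3$ is also necessary in (S1), since $\omega_2=\omega_3$ preserves axial symmetry.

### C. Implementation

We build the control from three elementary operations,

$$
U_\theta=e^{-i\sum_j\theta_jH_j},\qquad N_sw=e^{-is|w|^2}w\quad(s\ge0),
$$

$$
(L_{b,c}w)(x)=\prod_j b_j^{-1/2}e^{ic_jx_j^2/2}\;w(x_1/b_1,\dots,x_d/b_d)\quad(b_j>0).
$$

These are phase-space rotations, interaction pulses, and dilations combined with lenses. Together with constant phases, the $U_\theta$ and $L_{b,c}$ generate a group $\mathcal G$, given by the metaplectic representation of $SL_2(\mathbb R)^d$ [18]. It acts continuously on $X$ and contains the Fourier transform $\mathcal F$.

By the Iwasawa decomposition, each $M\in\mathcal G$ has the form $e^{i\alpha}L_{b,c}U_\theta$, with $b$ depending continuously on $M$. Hence

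$$
M^{-1}N_sM=U_\theta^{-1}N_{s/(b_1\cdots b_d)}U_\theta. \tag{3}
$$

A *sequence* is a finite composition of constant phases, rotations $U_\theta$ and pulses $N_s$. The main difficulty is that only $s\ge0$ is available, so a pulse cannot simply be undone.

Let $\mathcal R(w)$ be the $L^2$ closure of the set of states obtained from $w$ by sequences. Every sequence is continuous on $X$. It is also continuous on $L^2$, by dominated convergence and the bound

$$
\|N_sw'-N_sw\|\le\|w'-w\|+\|(e^{-is|w'|^2}-e^{-is|w|^2})w\|.
$$

Consequently,

$$
w'\in\mathcal R(w)\quad\Longrightarrow\quad\mathcal R(w')\subset\mathcal R(w). \tag{4}
$$

This allows us to use intermediate states with sharp edges, although the actual solution always stays in $X$.

The construction has five steps, which are proved in the Appendix. The first connects sequences with Eq. (1). Put $D=L_{b^i,0}$ with $b^i_j=(\omega^i_j)^{-1/2}$.

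**Lemma 1 (realization).** *Let $\Phi$ be a sequence, $D'$ a dilation of the controlled directions, and $w\in X$. Piecewise constant controls $\omega_j\ge0$ steer $Dw$ arbitrarily close in $X$ to $D'D\Phi w$, up to a phase. In (S3) their duration can be made arbitrarily short. If $Dw=\psi_0$, each such control can be replaced by an admissible one of any longer duration, with arbitrarily small additional error.*

The second step changes the effective interaction strength. For $A=\sum_j\omega_jH_j$ with constants $\omega_j>0$, and for $\kappa\ge0$, define

$$
E_\kappa(w)=\langle w,Aw\rangle+\frac\kappa2\int|w|^4,\qquad e_\kappa(w)=E_\kappa(w)-E_\kappa(\phi_\kappa),
$$

where $\phi_\kappa$ is the positive normalized minimizer. For $\kappa=0$ this is the Gaussian $G_d=\pi^{-d/4}e^{-|x|^2/2}$. For $\omega=\omega^i$ we have $\psi_0=D\phi_{\kappa^i}$, with $\kappa^i=g(\omega_1^i\omega_2^i\omega_3^i)^{1/2}$.

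**Lemma 2 (change of coupling).** *Normalized states satisfy $\min_\alpha\|w-e^{i\alpha}\phi_\kappa\|_\Sigma^2\le Ce_\kappa(w)$. For $\kappa_0,\kappa_1\ge0$ and $\varepsilon>0$ there is $\delta>0$ such that every normalized $w\in X$ with $e_{\kappa_0}(w)<\delta$ satisfies $e_{\kappa_1}(\Phi w)<\varepsilon$ for some sequence $\Phi$.*

It thus suffices to study $\mathcal R_d=\mathcal R(G_d)$. The relevant intermediate states are the Thomas-Fermi profile and the box profiles,

$$
u_{\rm TF}(x)=\sqrt{\tfrac34(1-x^2)_+},\qquad \chi=2^{-1/2}\,\mathbf 1_{(-1,1)},\qquad \chi_d=\chi^{\otimes d}.
$$

**Lemma 3 (Gaussian initial state).** *(a) $\mathcal R_d$ is invariant under $\mathcal G$. (b) $\mathcal R_1\otimes G_{d-1}\subset\mathcal R_d$. (c) $u_{\rm TF}\in\mathcal R_1$.*

The next step is the central one. The densities of $u_{\rm TF}$ and $\chi_3$ are polynomials of degree at most two on their supports. A lens therefore cancels an interaction pulse of any strength. If the density is first perturbed by $O(\epsilon)$, a pulse of strength $1/\epsilon$ turns that perturbation into a phase of order one. The sharp edges of the profiles make these phases dense.

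**Lemma 4 (phase imprinting).** *Let $u=u_{\rm TF}$ with $d=1$, or $u=\chi_3$ with $d=3$. If $u\in\mathcal R_d$, then $ue^{if}\in\mathcal R_d$ for every real, even, measurable $f$.*

An imprinted phase followed by a Fourier transform reshapes the density, but it leaves an unwanted phase. We remove it with a last pulse, after encoding that phase in a weak modulation of the density.

**Lemma 5 (shaping).** *If the conclusion of Lemma 4 holds, then $\mathcal R_d$ contains every even normalized function.*

**Proof of Theorem 1.** By Lemmas 3(c), 4 and 5, $\mathcal R_1$ contains all even normalized functions, and in particular $\chi$. Lemma 3(b) gives $\chi\otimes G_{d-1}\in\mathcal R_d$.

Since $N_s(\chi\otimes w)=\chi\otimes N_{s/2}w$, every sequence in the last $d-1$ variables can be applied to this state. By Eq. (4), $\chi\otimes\mathcal R_{d-1}\subset\mathcal R_d$. Taking $d=2$ and then $d=3$ yields $\chi_3\in\mathcal R_3$.

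Lemmas 4 and 5 now show that $D^{-1}\psi_d\in\mathcal R_3$. Lemma 2 gives $G_3\in\mathcal R(D^{-1}\psi_0)$, so $D^{-1}\psi_d\in\mathcal R(D^{-1}\psi_0)$ by Eq. (4). We fix one sequence that achieves the required accuracy and apply Lemma 1. ∎

**Proof of Theorem 2.** Apply Lemma 2 with $\omega=\omega^i$ to go from $\kappa^i$ to $0$. The quantity $e_0(w)=\sum_j\omega_j(\langle w,H_jw\rangle-\frac12)$ is a sum of nonnegative terms, so it is then also small for $\omega=\omega^f$.

Apply Lemma 2 again, with $\omega=\omega^f$, to go from $0$ to $\kappa^f=g(\omega^f_1\omega^f_2\omega^f_3)^{1/2}$. Realize both sequences by Lemma 1, with $D'$ dilating direction $j$ by $(\omega_j^i/\omega_j^f)^{1/2}$.

The excess energy of $D'Dw$ in the final trap is $e_{\kappa^f}(w)$. It is continuous on $X$, so it can be made arbitrarily small at time $T$. It is conserved afterwards, and it bounds the infidelity by Lemma 2. ∎

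**Other initial states.** For fixed $\psi_d$ and $\varepsilon$, consider the normalized $w\in X$ for which $\mathcal I(D\Phi w)<\varepsilon$ for some sequence $\Phi$. This set is open in the $L^2$ topology. It is also dense. Indeed, the operations of any sequence $\Psi$, applied in reverse order, map $\overline{\Psi G_3}$ to $G_3$, and such states are dense. By Lemma 1, the target is thus accessible to accuracy $\varepsilon$ from an $L^2$-open and dense set of normalized initial states in $X$.

## III. Examples

We now return to the three tasks of Ref. [2].

### A. Harmonic oscillator potential

The first task exchanges the long and short axes of a harmonic trap, using $\omega_x$ and $\omega_y$ as controls. This is setting (S2). The numerical optimization lowered the cost functional by four orders of magnitude in 9 ms.

Theorem 2 shows that the same two parameters leave no positive lower bound on the infidelity or the excitation energy when enough time is allowed. We do not claim that 9 ms is enough for this. If $\omega_z$ is controlled too, every positive time is enough. The statement holds for all $g>0$, without a Thomas-Fermi or variational approximation.

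### B. Loading of a toroidal trap

The second task uses one trap frequency and the intensity of a Gaussian beam, with a reported infidelity below $3\times10^{-3}$. The initial trap is harmonic and the toroidal ground state is even, so Theorem 1 applies.

The ring can therefore be formed with arbitrary accuracy at time $T$ while the beam stays off. This requires two frequencies, or three if $T$ is prescribed.

### C. Splitting

The ground state of a mirror-symmetric double well is also even. A harmonic trap can thus split a condensate into two separate clouds without any barrier. In setting (S1) a single parameter does so, and it corrects the profile in all three directions. In setting (S3) the collective modes impose no minimum time.

These statements concern the harmonic idealization of the atom-chip trap of Ref. [2]. They do not contradict the limits observed there, which were found with different, regularized controls.

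## IV. Conclusion and outlook

We have determined which states can be approximately reached from the ground state of the 3D GPE by modulating a harmonic trap. They are exactly the even ones. Three frequencies achieve this in any time, and one generically achieves it in a long enough time.

The proof gives no useful bound on the size or bandwidth of the controls. It passes through strongly compressed states, in which a real gas would eventually leave the mean-field regime, so it is not an experimental protocol. For general targets it controls the infidelity at time $T$, but not the energy.

Three questions remain open: convergence in energy for general targets, controllability from every even initial state, and the cost of a given accuracy when the frequencies are bounded.

## APPENDIX

### A. Realization of the elementary operations

We prove Lemma 1. The use of dilations to shorten the time, and the bookkeeping by realizable maps, follow the linear theory of Ref. [9].

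Let $b_j>0$ be any solutions of $\ddot b_j+\omega_j^2b_j=b_j^{-3}$, and put $\theta_j(t)=\int_0^tb_j^{-2}$. The scaling transformation [3], $\psi=L_{b,\dot b/b}U_\theta v$, turns Eq. (1) exactly into

$$
\dot v=\kappa(t)Y_{\theta(t)}(v),\qquad \kappa=\frac g{b_1b_2b_3},\qquad Y_\theta(v)=-iU_\theta^{-1}\big(|U_\theta v|^2U_\theta v\big). \tag{5}
$$

The $U_\theta$ are isometries of the algebra $X$. Thus $Y_\theta(v)$ is jointly continuous, $2\pi$-periodic in each $\theta_j$, and Lipschitz in $v$ on bounded sets, uniformly in $\theta$. Equation (5) is an ordinary differential equation in $X$, and Gronwall's inequality gives three facts:

* If $\int\kappa\,dt\to0$, the final value of $v$ tends to $v(0)$.
* If $\int\kappa\,dt=s$ and $\sup|\theta|\to0$, it tends to $N_sv(0)$.
* A solution on a compact interval persists, and varies continuously, under small changes of $v(0)$ and uniformly small changes of $\kappa$ and $\theta$.

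Call a continuous map on $X$ *realizable* if piecewise constant controls $\omega_j\ge0$ steer each state arbitrarily close to its image, up to a phase. Call it *fast* if the duration can also be made arbitrarily short.

Both classes contain their continuous pointwise limits. They are also closed under composition: choose the second control first, and then use continuous dependence to choose the first.

Let $j$ be a controlled direction. Directions $k$ that are not mentioned are held at $\omega_k^i$, with $b_k=b_k^i$.

*Converging lens.* For $c>0$, take $\omega_j^2=c/\tau$ during a time $\tau$, with $b_j(0)=1$ and $\dot b_j(0)=0$. Then

$$
b_j^2=\cos^2\omega_jt+\omega_j^{-2}\sin^2\omega_jt.
$$

As $\tau\to0$, we have $b_j\to1$ uniformly and $\dot b_j(\tau)\to-c$. Multiplication by $e^{-icx_j^2/2}$ is therefore fast.

*Dilation and general lens.* For $\beta>0$, apply a converging lens with $c=(1+\beta)/\tau$. Then set $\omega_j=0$ during a time $\tau$. With $b_j(0)=1$ and $\dot b_j(0)=-c$, we have

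$$
b_je^{i\theta_j}=1-ct+it.
$$

As $\tau\to0$, this gives $b_j(\tau)\to\beta$, $\theta_j(\tau)\to\pi$ and $\dot b_j(\tau)/b_j(\tau)\to+\infty$. The interaction is negligible, since $\int_0^\tau b_j^{-1}\le\sqrt{\pi\tau}$ by the Cauchy-Schwarz inequality. A rotation by $\pi$ acts on even functions as a constant phase. A second converging lens reduces the large positive coefficient $\dot b_j/b_j$ to any prescribed value. All $L_{b,c}$ acting in direction $j$ are therefore fast.

*Rotation.* Dilate by $\beta$, hold $\omega_j=\beta^{-2}$ during a time $\vartheta\beta^2$, and dilate back. Here $b_j\equiv\beta$, the final angle is $\vartheta$, and $\int\kappa\,dt=O(\beta)$. Letting $\beta\to0$ shows that $e^{-i\vartheta H_j}$ is fast for $\vartheta\ge0$, and hence for all $\vartheta$ by periodicity. Every element of $\mathcal G$ acting in the controlled directions is thus fast.

*Setting (S3).* Dilate all directions by $\beta$, hold $\omega_j=\beta^{-2}$ during a time $s\beta^3/g$, and dilate back. Now $\int\kappa\,dt=s$ and $\theta=O(\beta)$, so $N_s$ is fast. Hence $D'D\Phi D^{-1}$ is fast.

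*Settings (S2) and (S1).* Dilate direction 1 by $\beta$, hold $\omega_1=\beta^{-2}$ during a fixed time $t$, and dilate back. As $\beta\to\infty$, the interaction disappears and we realize $DU_{(0,\omega_2^it,\omega_3^it)}D^{-1}$. Together with the fast maps, this gives every $DU_\theta D^{-1}$. In (S1) this uses that $(\omega_2^it,\omega_3^it)$, $t\ge0$, is dense modulo $2\pi$.

Next, hold the initial trap during a time $t/n$, apply $DU_{-\omega^it/n}D^{-1}$, and repeat $n$ times. For $D^{-1}\psi$, the resulting map is the solution map of Eq. (5) with $\kappa=\kappa^i$ and a sawtooth angle $\theta=O(1/n)$. Letting $n\to\infty$ realizes $DN_{\kappa^it}D^{-1}$.

*Admissible controls.* Since $\psi_0$ is stationary, we can lengthen a control by waiting at the start. We then approximate it in $L^2(0,T)$ by smooth positive functions with the prescribed end values.

We can write $b_j=|z_j|$, where $z_j$ is a nowhere vanishing complex solution of $\ddot z_j+\omega_j^2z_j=0$. Since $\omega_j^2$ converges in $L^1$, the functions $b_j$, $\dot b_j$ and $\theta_j$ converge uniformly. The final states therefore converge in $X$. ∎

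### B. Averaging of interaction pulses

The following form of the Euler method is used several times.

**Lemma 6.** *Let $v\in C^1([0,t_1];X)$. Suppose that for each $t$*

$$
\dot v(t)=\int Y_\theta(v(t))\,\mu_t(d\theta)+i\alpha_tv(t),
$$

*where the $\mu_t$ are positive measures of uniformly bounded mass and the $\alpha_t$ are real and bounded. Then sequences applied to $v(0)$ approximate $v(t_1)$ in $X$.*

*Proof.* Let $\tau=t_1/n$. At each time $t=k\tau$, approximate the integral to accuracy $\tau$ by a finite sum $\sum_lm_lY_{\theta_l}(v(t))$, with $m_l\ge0$ and the same total mass. Consider the sequence

$$
\Phi_k=e^{i\tau\alpha_t}\prod_lU_{\theta_l}^{-1}N_{\tau m_l}U_{\theta_l}.
$$

On bounded subsets of $X$ it has Lipschitz constant $1+O(\tau)$ and equals $\mathrm{id}+\tau(\sum_lm_lY_{\theta_l}+i\alpha_t)+O(\tau^2)$. Hence $\Phi_kv(k\tau)=v((k+1)\tau)+o(\tau)$, uniformly in $k$. The discrete Gronwall inequality finishes the proof. ∎

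In particular, sequences approximate the flow of $i\dot w=Aw+\kappa|w|^2w$, because $v=U_{\omega t}^{-1}w$ solves $\dot v=\kappa Y_{\omega t}(v)$.

### C. Changing the effective coupling

Lemma 2 is a discrete adiabatic statement. An adiabatic theorem for slowly varying traps is given in Ref. [19]. We prove the version needed here directly. Constants are uniform for $\kappa$ in a compact interval.

*Coercivity.* Write $\phi=\phi_\kappa$ and $e=e_\kappa(w)$, and let $\mu$ be the chemical potential. Put

$$
A_1=A-\mu+\kappa\phi^2,\qquad A_3=A-\mu+3\kappa\phi^2.
$$

Expanding the square shows that

$$
e=\langle w,A_1w\rangle+\frac\kappa2\int(|w|^2-\phi^2)^2.
$$

The operator $A_1$ has compact resolvent. Its eigenfunction $\phi$ is positive, so its lowest eigenvalue is zero and simple. By compactness and uniqueness, $\phi_\kappa$ depends continuously on $\kappa$ in $L^4$, so the spectral gap is uniform. Thus $A_3\ge A_1\ge H/C$ as forms on $\phi^\perp$.

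Write $w=e^{i\alpha}(\phi+\xi)$, with $\alpha$ the argument of $\langle\phi,w\rangle$. The component of $w$ orthogonal to $\phi$ has squared $\Sigma$ norm at most $Ce$. With $\|w\|=1$, this gives

$$
\|\xi\|_\Sigma^2\le Ce,\qquad|\langle\phi,\xi\rangle|\le Ce. \tag{6}
$$

This proves the first claim.

*A good time to change $\kappa$.* Assume $e\le1$, and let $w$ evolve by $i\dot w=Aw+\kappa|w|^2w$, which conserves $e$. By coercivity there is a real $\eta\perp\phi$ with $A_3\eta=\phi^3-c\phi$, where $\|\eta\|_\Sigma$ and $|c|$ are bounded. Define

$$
\Lambda(t)=\operatorname{Im}\big[\overline{\langle\phi,w\rangle}\,\langle\eta,w\rangle\big].
$$

This quantity is unchanged by a global phase, so we may replace $A$ by $A-\mu$ when differentiating it. In the norm dual to $\|\cdot\|_\Sigma$, Sobolev embedding gives

$$
ie^{-i\alpha}\dot w=A_3\operatorname{Re}\xi+iA_1\operatorname{Im}\xi+O(e).
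$$

Both $\langle\phi,\dot w\rangle$ and $\langle\eta,w\rangle$ are $O(\sqrt e)$. With Eq. (6), we obtain

$$
\dot\Lambda=-\langle A_3\eta,\operatorname{Re}\xi\rangle+O(e)=-\int\phi^3\operatorname{Re}\xi+O(e).
$$

For $I(w)=\frac12\int|w|^4$, this means $I(w)-I(\phi)=-2\dot\Lambda+O(e)$.

Since $\Lambda$ is bounded and $C^1$, $\inf_{t\ge0}|\dot\Lambda|=0$. For each $\sigma\ne0$ there is therefore a time at which

$$
|I(w)-I(\phi)|\le Ce+|\sigma|. \tag{7}
$$

*Iteration.* For every normalized $w$,

$$
e_{\kappa+\sigma}(w)=e_\kappa(w)+\sigma\,[I(w)-I(\phi_\kappa)]+e_{\kappa+\sigma}(\phi_\kappa). \tag{8}
$$

Put $w=\phi_{\kappa+\sigma}$ and use Eq. (6) at coupling $\kappa+\sigma$. This gives $e_{\kappa+\sigma}(\phi_\kappa)\le C|\sigma|\,e_{\kappa+\sigma}(\phi_\kappa)^{1/2}$, so the last term in Eq. (8) is $O(\sigma^2)$.

Take $n$ steps of size $\sigma=(\kappa_1-\kappa_0)/n$. Before each step, evolve until Eq. (7) holds. By Lemma 6, this evolution can be replaced by a sequence, with an energy error below $\sigma^2$. The successive excess energies satisfy

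$$
e^{(k+1)}\le(1+C|\sigma|)\,e^{(k)}+C\sigma^2.
$$

Hence $e^{(k)}\le C(e^{(0)}+1/n)$ for all $k\le n$. For small $e^{(0)}$ and large $n$, this preserves the condition $e\le1$ and proves Lemma 2. ∎

### D. States accessible from the Gaussian

We prove Lemma 3 and abbreviate $G=G_d$.

*(a)* Expand $G^3=\sum_nc_nG^{(n)}$ in normalized Hermite functions, $n\in\mathbb N_0^d$. Then

$$
Y_\theta(G)=-i\sum_nc_ne^{in\cdot\theta}G^{(n)}. \tag{9}
$$

Let $\mathbf e_j$ be the $j$th unit vector. We have $c_{2\mathbf e_j}\ne0$, because $\int(2x^2-1)e^{-2x^2}dx\neq0$. Averaging Eq. (9) with the nonnegative weight $1+\cos(2\theta_j-\varphi)$ gives

$$
-ic_0G-\tfrac i2c_{2\mathbf e_j}e^{i\varphi}G^{(2\mathbf e_j)}.
$$

Positive combinations of these vectors, together with real multiples of $iG$, fill the space $i\mathbb RG+\sum_j\mathbb C\,G^{(2\mathbf e_j)}$. This is the tangent space at $G$ of the manifold $\mathcal GG=\{e^{i\alpha}L_{b,c}G\}$.

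Let $L(t)=L_{b(t),c(t)}$ be a smooth path starting at the identity, and put $v(t)=L(t)G$. Then $L^{-1}\dot v$ is a bounded vector in this tangent space. By Eq. (3), $LY_\theta(L^{-1}v)$ is a bounded positive multiple of some $Y_{\theta'}(v)$. Lemma 6 applies to $v$ and gives $\mathcal GG\subset\mathcal R_d$.

Any sequence can be written as $\Phi'U_\theta$, where $\Phi'$ is a product of phases and maps of the form (3). Up to a phase, it sends $G$ to $\Phi'G$. For $M\in\mathcal G$, the map $M\Phi'M^{-1}$ is again a sequence by Eq. (3). Therefore

$$
M\Phi'G=(M\Phi'M^{-1})MG\in\mathcal R_d.
$$

Taking closures proves (a).

*(b)* For one-dimensional $w\in X$, average $Y_{(0,\theta')}(w\otimes G_{d-1})$ over $\theta'$. By the expansion used in Eq. (9), the result is

$$
\Big(\int G_{d-1}^4\Big)\,(-i|w|^2w)\otimes G_{d-1}.
$$

Lemma 6 thus gives $N_sw\otimes G_{d-1}\in\mathcal R(w\otimes G_{d-1})$. Rotations in the first direction act on $w$ directly. Equation (4) proves (b).

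*(c)* Take $d=1$, $A=H_1$ and $\kappa=2\ell^3/3$. By Lemma 2 and part (a), the function $f_\ell(x)=\sqrt\ell\,\phi_\kappa(\ell x)$ belongs to $\mathcal R_1$. Among normalized real functions it minimizes

$$
\frac{\|f'\|^2}{2\ell^4}+\mathcal E(f^2),\qquad \mathcal E(\rho)=\int\Big(\frac{x^2\rho}2+\frac{\rho^2}3\Big).
$$

For every probability density $\rho$,

$$
\mathcal E(\rho)-\mathcal E(u_{\rm TF}^2)=\tfrac12\int(x^2-1)_+\,\rho+\tfrac13\|\rho-u_{\rm TF}^2\|^2.
$$

Smooth trial functions approximating $u_{\rm TF}$ show that $\mathcal E(f_\ell^2)\to\mathcal E(u_{\rm TF}^2)$ as $\ell\to\infty$. Hence $f_\ell\to u_{\rm TF}$ almost everywhere along a subsequence. All these functions are normalized, so the convergence holds in $L^2$. ∎

### E. Phase imprinting

We prove Lemma 4. Let $\Omega=(-1,1)^d$.

#### 1. Weak pulses and their amplification

Suppose that $z\in L^2\cap L^6$ and that $y_\epsilon\to y$ in $L^2$ as $\epsilon\to0$. With $z_\epsilon=z+\epsilon y_\epsilon$, we claim that

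$$
\epsilon^{-1}(N_{\epsilon s}z_\epsilon-z)\longrightarrow y-is|z|^2z\quad\text{in }L^2. \tag{10}
$$

The limit holds pointwise along any subsequence on which $y_\epsilon\to y$ almost everywhere. Treating the cases $\epsilon|y_\epsilon|\le|z|$ and $\epsilon|y_\epsilon|>|z|$ separately gives

$$
\epsilon^{-1}|N_{\epsilon s}z_\epsilon-z_\epsilon|\le8s|z|^3+4|y_\epsilon|.
$$

The right side converges in $L^2$, so generalized dominated convergence proves Eq. (10).

For $c\in\mathbb R^d$ define

$$
M_c=\mathcal FL_{1,c},\qquad Z_c=M_c^{-1}\big(|M_cu|^2M_cu\big).
$$

Since $u\in L^1\cap L^2$, we have $M_cu\in L^2\cap L^\infty$. Apply finitely many maps $M_{c_l}^{-1}N_{\epsilon s_l}M_{c_l}$ to $u$. By Eq. (10), the result is

$$
u+\epsilon y_\epsilon\in\mathcal R_d,\qquad y_\epsilon\to y=-i\sum_ls_lZ_{c_l}.
$$

On $\Omega$, the density $u^2$ equals an even polynomial $\rho$ of degree at most two. Multiplication by $e^{i\rho/\epsilon}$ belongs to $\mathcal G$, so $e^{i\rho/\epsilon}N_{1/\epsilon}(u+\epsilon y_\epsilon)\in\mathcal R_d$. Outside $\Omega$ this function has modulus $\epsilon|y_\epsilon|$. Inside it equals

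$$
(u+\epsilon y_\epsilon)\exp\big(-2iu\operatorname{Re}y_\epsilon-i\epsilon|y_\epsilon|^2\big).
$$

The exponent converges in measure. Passing to the $L^2$ limit gives

$$
u\exp\Big(-2iu\sum_ls_l\operatorname{Im}Z_{c_l}\Big)\in\mathcal R_d. \tag{11}
$$

Since $u$ is real, $Z_{-c}=\overline{Z_c}$. The coefficients $s_l$ in Eq. (11) may therefore have either sign.

Let $\mathcal V$ be the closure of the real span of the $\operatorname{Im}Z_c$ with respect to convergence in measure on $\Omega$. Then $ue^{-2iuF}\in\mathcal R_d$ for all $F\in\mathcal V$. As $u>0$ on $\Omega$, it remains to show that $\mathcal V$ contains every real, even, measurable function.

#### 2. Density of the phases in one dimension

We treat $u_{\rm TF}$ and $\chi$ together. Up to normalization, $u=(1-x^2)^a$ on $(-1,1)$, with $a=\frac12$ or $a=0$. Put $\nu=a+\frac12$. The convolution theorem gives

$$
Z_c(x)=\frac1{2\pi}\iint e^{-icpq}\,u(x+p)\,u(x+q)\,u(x+p+q)\,dp\,dq.
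$$

For $|x|<1$, only $|pq|\le4$ contributes.

Let $\Gamma\in C_c^\infty(0,\infty)$ be real, and extend it to an odd function. By Fourier inversion, it is a uniform limit on $[-4,4]$ of combinations of the functions $r\mapsto\sin(cr)$. Replacing $e^{-icpq}$ by $\Gamma(pq)$ thus produces an element of $\mathcal V$. Splitting the $(p,q)$ plane into quadrants, we find that $\mathcal V$ contains

$$
F_\Gamma(x)=\int_0^\infty\Gamma(r)\,[K_+(x,r)+K_+(-x,r)-2K_-(x,r)]\,dr, \tag{12}
$$

where

$$
K_\pm(x,r)=\int_0^\infty u(x+p)\,u(x\pm r/p)\,u(x+p\pm r/p)\,\frac{dp}p.
$$

We now locate the singularities of these kernels for $r>0$.

In $K_+$, put $q=r/p$ and $z=\sqrt p-\sqrt q$. Then $p+q=2\sqrt r+z^2$ and $dp/p=2\,dz/\sqrt{z^2+4\sqrt r}$. The integration range is $z^2<\delta$, where $\delta=1-x-2\sqrt r$. The last factor of the integrand is $(\delta-z^2)^a(1+x+p+q)^a$. The first two have the product

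$$
\big[(1-x)(1-x-p-q)+r\big]^a\,\big[(1+x)(1+x+p+q)+r\big]^a.
$$

Apart from $(\delta-z^2)^a$, all factors are smooth positive functions of $(x,r,z^2)$ on the closed range. Rescaling $z$ by $\sqrt\delta$ yields

$$
K_+(x,r)=(r_+-r)_+^{\nu}\,B_+(x,r),\qquad r_+(x)=\tfrac14(1-x)^2, \tag{13}
$$

with $B_+$ smooth and positive for $|x|<1$ and $0<r\le r_+(x)$.

In $K_-$, the range is $r/(1+x)<p<1-x$, of length $(1-x^2-r)/(1+x)$. Each of the first two factors is the $a$th power of the distance to one endpoint, times a smooth function. The argument of the third factor stays strictly inside $(-1,1)$. An affine substitution gives

$$
K_-(x,r)=(1-x^2-r)_+^{2\nu}\,B_-(x,r), \tag{14}
$$

with $B_-$ smooth for $0<r\le1-x^2$. Thus $K_+$ is strictly more singular than $K_-$.

We isolate the stronger singularity with the endpoint formula [20]. If $\lambda>0$ and $B$ is smooth on $(0,r_0]$ and vanishes near zero, then as $k\to\infty$

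$$
\int_0^{r_0}(r_0-r)^\lambda B(r)e^{ikr}dr=C_\lambda k^{-\lambda-1}B(r_0)e^{ikr_0}+O(k^{-\lambda-2}),\qquad C_\lambda\ne0.
$$

Let $f\in C_c^\infty(0,1)$ be real. The map $r_+$ is a diffeomorphism from $(0,1)$ onto $(0,\frac14)$. We can therefore choose a complex $\beta\in C_c^\infty(0,\frac14)$ such that

$$
C_\nu\,\beta(r_+(x))\,B_+(x,r_+(x))=f(x).
$$

Insert $\Gamma_k(r)=k^{\nu+1}\operatorname{Re}[\beta(r)e^{ikr}]$ into Eq. (12), and fix $x\in(0,1)$. The $K_-$ term is $O(k^{-\nu})$ by Eq. (14). The $K_+(-x,r)$ term tends to zero, because $r_+(-x)>\frac14$ lies outside the support of $\beta$. Hence

$$
F_{\Gamma_k}(x)-f(x)\cos(kr_+(x))\longrightarrow0\qquad(0<x<1). \tag{15}
$$

It remains to remove the oscillation. Let $\Pi_n$ be the Fejér kernel with mean one. It tends to zero in measure on $[0,2\pi]$, and $1-\Pi_n$ is a finite combination of $\cos(mt)$ with $m\ge1$.

For fixed $n$, Eq. (15) provides elements of $\mathcal V$ whose difference from $f\,[1-\Pi_n(kr_+)]$ tends to zero pointwise as $k\to\infty$. A change of variables shows that, for every $\eta>0$,

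$$
\limsup_{k\to\infty}\big|\{x\in\operatorname{supp}f:\Pi_n(kr_+(x))>\eta\}\big|\le C\,\big|\{t\in[0,2\pi]:\Pi_n(t)>\eta\}\big|.
$$

The right side tends to zero as $n\to\infty$. All elements of $\mathcal V$ are even, so the even extension of $f$ belongs to $\mathcal V$. Such functions are dense in measure, which proves the claim for $d=1$.

#### 3. The three-dimensional box

For $u=\chi_3$ we have $Z_c(x)=\prod_jZ_{c_j}(x_j)$, where the factors are those of $\chi$. Therefore

$$
\sum_{\sigma\in\{\pm1\}^3}\sigma_1\sigma_2\sigma_3\,\operatorname{Im}Z_{(\sigma_1c_1,\sigma_2c_2,\sigma_3c_3)}=-8\prod_j\operatorname{Im}Z_{c_j}(x_j).
$$

Products are continuous with respect to convergence in measure. By the case $a=0$ above, $\mathcal V$ contains all products $f_1(x_1)f_2(x_2)f_3(x_3)$ of real even functions. Their span is dense in measure among the real even functions on $\Omega$. ∎

### F. Shaping the density and the phase

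We prove Lemma 5. Reshaping a density with a phase mask and a Fourier transform is a classical idea in optics [21]. Related transport arguments appear in Refs. [12,14]. Those constructions correct the final phase with a second mask, which is not available here.

*Amplitude masks.* We first use double-phase encoding [22]. Let $v$ be even with $|v|\le u$. Write $v=ue^{i\varphi}\cos\vartheta$ with real even functions $\varphi$ and $\vartheta$. For $f_n=\varphi+\vartheta\operatorname{sgn}\cos(nx_1)$, the states $ue^{if_n}\in\mathcal R_d$ converge weakly to $v$.

The scaled Fourier transform

$$
\mathcal F_hv(x)=(2\pi h)^{-d/2}\int e^{ix\cdot y/h}v(y)\,dy
$$

belongs to $\mathcal G$. Since $u$ has compact support, $\mathcal F_h(ue^{if_n})\to\mathcal F_hv$ pointwise and boundedly for fixed $h$. For every step function $w_d$ and every $s\ge0$, dominated convergence gives

$$
\sup_{w\in\mathcal R_d}\operatorname{Re}\langle w_d,w\rangle\ge\operatorname{Re}\langle w_d,N_s\mathcal F_hv\rangle. \tag{16}
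$$

The set $\mathcal R_d$ is closed and consists of unit vectors. It therefore suffices to make the right side arbitrarily close to one for every even normalized step function $w_d$.

*Transport.* In the positive orthant, let $w_d=\sqrt{m_l}\,e^{i\varphi_l}$, with $m_l>0$, on finitely many disjoint open cubes $Q_l$, and let it vanish elsewhere. Cut $(0,1)^d$ along the first coordinate into open slabs $Q_l'$ with $\int_{Q_l'}u^2=m_l|Q_l|$.

On $\Omega$, the function $u$ is smooth, positive and depends only on $x_1$. There is thus a diffeomorphism $Q_l\to Q_l'$ that acts increasingly on each coordinate separately and carries the density $m_l$ to $u^2$. It is the gradient of a bounded smooth function $S$ on $Q_l$, and

$$
u(\nabla S(x))^2\,\det\nabla^2S(x)=m_l. \tag{17}
$$

Extend $S$ evenly to the union $Q$ of the cubes and their mirror images. Then $\nabla S$ is injective on $Q$, and the Hessian $\nabla^2S$ is positive definite.

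*The state before the last pulse.* Fix $0<\eta<\frac13$. Choose an even $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\int_{\zeta\ne1}|w_d|^2\le\eta$. Choose $\sigma$ so large that $(|S|+2\pi)/\sigma\le\eta\min_lm_l$.

For $0<h\le1$, define $\beta_l\in[0,2\pi)$ by

$$
\sigma(1-2\eta)m_l/h+\beta_l\equiv-\varphi_l\pmod{2\pi}.
$$

On $Q_l$ and its mirror images, set

$$
W_h=R_he^{iS/h},\qquad R_h=\zeta\,\Big[(1-2\eta)m_l+\frac{S+h\beta_l}\sigma\Big]^{1/2},
$$

and put $W_h=0$ outside $Q$. The bracket lies between $(1-3\eta)m_l$ and $(1-\eta)m_l$. Each derivative of $R_h$ is bounded uniformly in $h$.

Wherever $\zeta=1$, a pulse of strength $\sigma/h$ cancels $S/h$ exactly:

$$
N_{\sigma/h}W_h=R_he^{i\varphi_l}.
$$

Since $R_h\le|w_d|$, it follows that

$$
\operatorname{Re}\langle w_d,N_{\sigma/h}W_h\rangle\ge(1-\eta)\sqrt{1-3\eta}-\eta. \tag{18}
$$

*Producing this state.* Let $V_h=\mathcal F_h^{-1}W_h$. Choose a mirror-symmetric compact set $K\subset\nabla S(Q)$ whose interior contains $\nabla S(\operatorname{supp}\zeta)$.

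For $y=\nabla S(x)\in K$, stationary phase [23] and Eq. (17) give, uniformly,

$$
|V_h(y)|^2=\frac{R_h(x)^2}{\det\nabla^2S(x)}+O(h)\le(1-\eta)\,u(y)^2+O(h).
$$

Since $\min_Ku>0$, the even function $v_h=\mathbf 1_KV_h$ satisfies $|v_h|\le u$ for small $h$.

For $y\notin K$ there is no stationary point, and integration by parts gives $|V_h(y)|\le C_nh^n(1+|y|)^{-n}$ for every $n$. Hence $\|\mathcal F_hv_h-W_h\|_\infty=O(h^2)$.

The map $z\mapsto e^{-i\sigma|z|^2/h}z$ has Lipschitz constant $O(1/h)$ on bounded subsets of $\mathbb C$. Therefore

$$
\|N_{\sigma/h}\mathcal F_hv_h-N_{\sigma/h}W_h\|_\infty=O(h).
$$

Insert $v=v_h$ and $s=\sigma/h$ into Eq. (16), and use Eq. (18). Letting first $h\to0$ and then $\eta\to0$ shows that the supremum in Eq. (16) equals one. Thus $w_d\in\mathcal R_d$. Even normalized step functions are dense among the even normalized functions, which proves Lemma 5. ∎
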